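# Flexible rigidity in parallel: A three-message device-independent compiler for trusted state preparation

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a compiler that replaces trusted state preparation by three classical messages and one use of an untrusted device, which receives all of its inputs at once. The compiler works at any constant testing probability, tolerates constant noise, and has exponentially small soundness error. It applies to every finite source of pure states that some channel maps to their complex conjugates. This includes all real sources and all sources covered by the compiler of Arqand, Kundu and Tan (2026). Their compiler is sequential, and for devices with memory its rate vanishes as the security loss is made small. Our rate stays bounded away from zero, and for Wiesner states it can be arbitrarily close to one. As an application, we obtain single-key device-independent uncloneable encryption against parallel devices.

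The underlying result is a comparison theorem for $n$ parallel positions. Up to an exponentially small error, the accepted state is at most $2^{kn}$ times a state that the adversary could have produced from trusted states, where $k$ tends to zero with the test tolerance. The proof uses a relative-entropy chain that needs no time ordering of the devices, and a spectral argument that makes it apply to exponentially rare events.

## 1 Introduction

### 1.1 Background

Many quantum protocols begin with an honest Alice sending states from a trusted source to a possibly dishonest Bob. We call such protocols device-dependent (DD). A device-independent (DI) version must remain secure when Bob has built Alice's quantum hardware. A generic compiler derives DI security from the DD security statement alone.

**Sequential compilers.** Arqand, Kundu and Tan [AKT26] gave the first such compiler with constant rate and constant noise tolerance. Suppose attacks on a DD protocol with $m$ states succeed with probability at most $q^m$, also under slight depolarization. For every $k>0$ they obtain soundness error $(2^kq)^{m/2}$ from $n=O(m)$ sequential device uses. However, their testing probability tends to one as $k\to0$, so the rate $m/n$ tends to zero. They avoid this loss for memoryless devices, and leave open whether memory and a freely chosen testing probability can be handled together [AKT26, Section 1.4.1]. Both of their protocols need linearly many rounds of interaction.

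**Parallel devices.** A parallel device sees all its inputs before it answers. This allows constant-round protocols, but every output may now depend on every input. Parallel security has been proved task by task, for example for key distribution [JMS20, MD25], certified deletion [KT23] and oblivious transfer [BCJZ26]. For uncloneable encryption, the parallel protocol of [KT25] needs a variant of the task in which the two decoders receive independently generated keys. The constructions of [GMP22] rest on a computational assumption and have inverse-polynomial rate.

**Self-testing.** Parallel self-tests in trace distance, such as [Col17], cannot tolerate constant noise per position. The test of [AY18] tolerates such noise, but certifies entanglement of formation. That conclusion does not bound the probability of a general attack.

### 1.2 Our results

#### 1.2.1 DD-to-DI compiler

**Postulate Set 1.1** (Informal version of Postulate Set 4.1).

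1. Alice sends $m$ independent samples from a finite ensemble of pure states, and every attack causes the event $\mathsf{Bad}$ with probability at most $p_{\rm DD}(m)$.
2. Some channel maps each state of the ensemble to its complex conjugate.

The second condition is automatic for real states. The postulates of [AKT26] imply both conditions (Lemma 4.2). We assume no self-testable realization and no common average state.

**Theorem 1.2** (Parallel DD-to-DI conversion; informal version of Theorems 4.4 and 4.5). *Suppose Postulate Set 1.1 holds. For every $k>0$ and every testing probability $\gamma\in(0,1)$, there are a constant $\varepsilon>0$ and a three-message DI protocol with $n$ parallel positions and*
$$m=\lfloor((1-\gamma)^2\kappa-\varepsilon)n\rfloor$$
*prepared states, such that:*

- *honest devices with noise $\delta_{\rm hon}<\varepsilon$ per position are accepted with probability $1-2^{-\Omega(n)}$;*
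- *all parallel devices and attacks satisfy*
$$\Pr[\mathsf{Acc}\wedge\mathsf{Bad}]\le 2^{km}p_{\rm DD}(m)+2^{-\Omega(n)}.$$

*Here $\kappa>0$ depends only on the source. It equals $1$ for sources made of real orthonormal bases on qubits, such as Wiesner states.*

Sequential devices with memory are a special case of parallel devices. The theorem therefore also answers the question of [AKT26], using a different test from theirs. It further allows Alice's device to leak a small linear number of qubits to Bob.

| | [AKT26, Thm 1.2] | [AKT26, Thm 1.5] | Theorem 1.2 |
|---|---|---|---|
| Devices | sequential | memoryless | parallel |
| Messages | $\Theta(n)$ | $\Theta(n)$ | 3 |
| Testing probability | $\to1$ as $k\to0$ | arbitrary | arbitrary |
| Rate for Wiesner states | $\to0$ as $k\to0$ | $(1-\gamma)/2$ | $(1-\gamma)^2-\varepsilon$ |
| Soundness error | $(2^kq)^{m/2}$ | $(2^kq)^m+2^{-\Omega(n)}$ | $(2^kq)^m+2^{-\Omega(n)}$ |

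The exponent of our additive term is small. If a very low rate and sequential devices are acceptable, [AKT26, Theorem 1.2] can still give a better exponent per prepared state.

#### 1.2.2 Comparison theorem

Let $\rho^{\rm real}$ describe the test records and Bob's memory after a test with tolerance $\varepsilon$. In an *ideal* process, Alice instead prepares $n$ trusted states and Bob obtains his memory by applying a channel to them.

**Theorem 1.3** (Parallel comparison; informal version of Theorem 3.2). *For every parallel strategy there is an ideal process such that*
$$\operatorname{Tr}\Big[\big(\rho^{\rm real}_{\wedge\mathsf{Acc}}-2^{O(\varepsilon^{1/5})n}\rho^{\rm ideal}_{\wedge\mathsf{Acc}}\big)_+\Big]\le2^{-\varepsilon^4n/4}.$$

This controls every later event, including measurements on Bob's memory that depend on all of Alice's secrets.

#### 1.2.3 Applications

Compiling the scheme of Broadbent and Lord [BL20] gives DI uncloneable encryption with a single key, three preparation messages and rate close to one (Theorem 5.2). To our knowledge, earlier information-theoretic DI schemes needed either variable keys [KT25] or sequential devices [AKT26].

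### 1.3 Our techniques

**A chain without time ordering.** As in [AKT26], the ideal process swaps a slightly depolarized trusted state into an extracted subsystem. We do all swaps on Bob's side, one position at a time. Early swaps may destroy later positions, so trace-distance errors cannot simply be added. Relative entropies can be added, and each term involves only the undisturbed state. This step is related to the approximation chains of Marwah and Dupuis [MD23, MD24].

**Controlling dependence between positions.** The $i$-th term of the chain is small only if Bob's memory and the later records say little about Alice's $i$-th input. Our test sometimes asks Bob to measure in Alice's basis, so he must be able to predict her output. One entropy count then bounds this dependence over all positions together. To obtain Bob's single-position measurements, we condition on a few positions and use Uhlmann's theorem. That method comes from parallel repetition of free games [JPY14, CS14] and threshold games [Rao11].

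**Rare events.** A relative-entropy bound does not control exponentially small probabilities. Given the effect $F$ of an attack, we instead study the operator $F\rho F$. It passes the test with non-negligible weight, and any ideal state that overlaps with it gives weight to $F$. The difficulty is that $F$ depends on Alice's inputs and can write them into Bob's memory. We prevent this by first restricting his memory to a band of nearly equal eigenvalues, in the spirit of Connes' spectral cutting as used in [Vid22]. Here the cut loses only a factor $O(n)$, even for exponentially small probabilities.

### 1.4 Future work

We have not optimized the powers of $\varepsilon$. Our test uses a maximally entangled state and a consistency question. We do not know whether an unmodified game such as CHSH suffices for Theorem 1.3. For general sources we obtain only $\kappa=1/d_0$, where $d_0$ is the dimension rounded up to a power of two.

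### 1.5 Organization of the paper

Section 2 collects known tools. Section 3 proves the comparison theorem, Section 4 derives the compiler, and Section 5 treats uncloneable encryption. Appendix A proves the self-testing statement for one position.

## 2 Preliminaries

All spaces are finite-dimensional, logarithms are base 2, and $h$ is the binary entropy. Bold letters denote strings, $P(\mathbf x)=\prod_iP(x_i)$, and $\operatorname{freq}_{\mathbf c}$ is the frequency distribution of $\mathbf c$. Identity maps are left implicit. An operator is *cq* if it has the form $\xi=\sum_{\mathbf z}|\mathbf z\rangle\langle\mathbf z|\otimes\xi_{\mathbf z}$. An *effect* satisfies $0\le F\le\mathbb I$.

For positive operators, put $\Delta(\alpha,\beta)=\frac12\|\alpha-\beta\|_1$ and $\operatorname{Fid}(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1$. Polar decomposition gives
$$\operatorname{Fid}(L\alpha L^\dagger,\beta)=\|\sqrt\alpha L^\dagger\sqrt\beta\|_1=\operatorname{Fid}(\alpha,L^\dagger\beta L).\tag{1}$$
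For a state $\alpha$ and positive $\beta$, put $D(\alpha\|\beta)=\operatorname{Tr}[\alpha(\log\alpha-\log\beta)]$. Expanding the logarithm gives
$$D(\alpha_{UW}\|\beta_U\otimes\tau_W)=D(\alpha_{UW}\|\beta_U\otimes\alpha_W)+D(\alpha_W\|\tau_W).\tag{2}$$

**Fact 2.1** (Entropy bounds [Tom16, Win16]).

1. Channels do not increase $D$. If $\alpha\le\lambda\beta$ then $D(\alpha\|\beta)\le\log\lambda$. If $\operatorname{Tr}\beta\le1$ then $D(\alpha\|\beta)\ge0$.
2. For states, $\operatorname{Fid}(\alpha,\beta)^2\ge2^{-D(\alpha\|\beta)}$ and $\Delta(\alpha,\beta)^2\le1-\operatorname{Fid}(\alpha,\beta)^2$.
3. If states on $UW$ are at distance $\eta$, their entropies $H(U|W)$ differ by at most $2\eta\log|U|+f(\eta)$. Here $f(\eta)=(1+\eta)h(\frac{\eta}{1+\eta})$, which is concave and increasing.
4. If a measurement of $W$ guesses a $d$-valued variable $A$ with error probability $e$, then $H(A|W)\le h(e)+e\log d$.

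**Fact 2.2** (Extensions and steering [Tom16, HJW93]).

1. Given states $\alpha_{UB}$ and $\beta_U$, some extension $\beta_{UB}$ satisfies $\operatorname{Fid}(\alpha_{UB},\beta_{UB})=\operatorname{Fid}(\alpha_U,\beta_U)$.
2. If $\omega_{WM}$ is pure and $\omega_W=\sum_b\zeta_b$ with $\zeta_b\ge0$, some POVM $\{N_b\}$ on $M$ satisfies $\operatorname{Tr}_M[N_b\omega]=\zeta_b$.

**Fact 2.3** (Hoeffding [Hoe63], with a union bound over subsets of $\mathcal C$). Sample $t$ positions of a fixed string over $\mathcal C$ without replacement. The frequency distributions of the sample and the string are at distance greater than $\varepsilon$ with probability at most $2^{|\mathcal C|}e^{-2t\varepsilon^2}$. The same bound holds for $t$ independent samples compared with their average law.

**Lemma 2.4** (Removing signalling). *Let $\zeta_{YBW}$ be a state classical on $YB$, let $Q$ have full support, and put $g=D(\zeta_{YW}\|Q\otimes\zeta_W)$. There are operators $\zeta'_{b|y}\ge0$ with $\sum_b\zeta'_{b|y}=\zeta_W$ for every $y$, such that*
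$$\Delta\Big(\zeta,\ \sum_{y,b}Q(y)|y,b\rangle\langle y,b|\otimes\zeta'_{b|y}\Big)\le\sqrt g .$$

*Proof.* By Facts 2.1(2) and 2.2(1), some extension of $Q\otimes\zeta_W$ to $YBW$ has squared fidelity at least $2^{-g}$ with $\zeta$. Pinch $YB$. This preserves the $YW$ marginal, does not lower the fidelity, and gives a state of the stated form. The distance is at most $\sqrt{1-2^{-g}}\le\sqrt g$. ∎

## 3 Parallel comparison theorem

### 3.1 Setting and statement

Let $S$ consist of $\ell$ qubits and put $d=2^\ell$. Let $\mathcal X$ be a finite list of real orthonormal bases of $S$, and let $e_{x,a}$ project onto the $a$-th vector of basis $x$. Bob's questions lie in $\mathcal Y=\mathcal X\cup\{\bot\}$. The question $\bot$ is trivial: $e_{\bot,1}=\mathbb I$ and $e_{\bot,b}=0$ for $b\ne1$.

Fix full-support distributions $P$ on $\mathcal X$ and $Q$ on $\mathcal Y$. Write $z=(x,a)$ and $Z=XA$. Measuring half of a maximally entangled state in a basis $x\sim P$ prepares
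$$\iota_{ZS}=\sum_{x,a}\frac{P(x)}d|x,a\rangle\langle x,a|\otimes e_{x,a}.$$
If $S$ is then measured according to $y\sim Q$, the record $c=(x,a,y,b)\in\mathcal C$ has law
$$P^*(c)=P(x)Q(y)\operatorname{Tr}[e_{x,a}e_{y,b}]/d.$$
For $n$ positions, $\mathsf{Acc}$ is the event $\Delta(\operatorname{freq}_{\mathbf c},P^*)\le\varepsilon$.

For $g=(u,v)\in\mathbb F_2^{2\ell}$, let $\sigma_g=\mathsf X^u\mathsf Z^v$ be the corresponding Pauli matrix. It is symmetric exactly when $u\cdot v=0$. The symmetric $\sigma_g$ form a basis of the real symmetric matrices.

**Postulate Set 3.1** (Form of the test and the strategy).

1. $\mathcal X$ contains a common eigenbasis of every commuting pair of symmetric Pauli matrices. It also contains an eigenbasis of $(\mathsf X_j+\mathsf Z_j)/\sqrt2$ for every qubit $j$.
2. Alice's device is described by operators $\rho_{\mathbf a|\mathbf x}\ge0$ on Bob's memory $M$. There is a state $\theta_M$ with $\sum_{\mathbf a}\rho_{\mathbf a|\mathbf x}\le\theta$ for every $\mathbf x$.
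3. On questions $\mathbf y$, Bob applies an instrument $\{\mathcal G^{\mathbf y}_{\mathbf b}\}_{\mathbf b}$ to $M$, with POVM elements $G^{\mathbf y}_{\mathbf b}$.

Let $\rho$ be the cq operator with blocks $\rho_{\mathbf z}=P(\mathbf x)\rho_{\mathbf a|\mathbf x}$. The accepting branch of the test is the map
$$\mathcal T[\xi]=\sum_{\mathbf c\in\mathsf{Acc}}Q(\mathbf y)|\mathbf c\rangle\langle\mathbf c|\otimes\mathcal G^{\mathbf y}_{\mathbf b}[\xi_{\mathbf z}].$$
Let $F_{\mathsf{Acc}}$ be the cq effect with $\operatorname{Tr}[F_{\mathsf{Acc}}\xi]=\operatorname{Tr}\mathcal T[\xi]$.

Constants in $O(\cdot)$ depend only on $d,\mathcal X,P,Q$. "Large $n$" refers to a threshold depending only on these and on $\varepsilon$. Neither depends on the strategy or on $\dim M$.

**Theorem 3.2** (Parallel testing comparison). *There are constants $K,\varepsilon_0>0$, depending only on $d,\mathcal X,P,Q$, with the following property. Under Postulate Set 3.1, for $0<\varepsilon\le\varepsilon_0$ and large $n$, some channel $\Lambda$ from $S^{\otimes n}$ to $M$ satisfies*
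$$\operatorname{Tr}\Big[\big(\mathcal T[\rho]-2^{K\varepsilon^{1/5}n}\,\mathcal T[\Lambda[\iota^{\otimes n}]]\big)_+\Big]\le2^{-\varepsilon^4n/4}.\tag{3}$$

The rest of this section proves the theorem.

### 3.2 Flattening Bob's memory

**Lemma 3.3** (Flattening). *Let $F$ be a cq effect with $p=\operatorname{Tr}[F\rho]>0$, and put $N=\lceil2\log(28d^n/p)\rceil$. There are a nonzero projector $\Gamma$ on $M$ and a positive cq operator $\tilde\rho$ such that*
$$\operatorname{Tr}\tilde\rho\le1,\qquad\tilde\rho_{\mathbf z}\le2P(\mathbf x)\frac{\Gamma}{\operatorname{Tr}\Gamma},\qquad\operatorname{Tr}[F\tilde\rho]\ge\frac p{4N}.$$

*Proof.* For $j\ge0$, let $\Gamma_j$ be the spectral projector of $\theta$ for the interval $(2^{-j-1},2^{-j}]$. Put $r_j=\operatorname{Tr}\Gamma_j$ and $w_j=\operatorname{Tr}[\Gamma_j\theta]$, so that $w_j\ge r_j2^{-j-1}$ and $\sum_jw_j=1$.

Put $t_{jl}=\operatorname{Tr}[F\Gamma_j\rho\Gamma_l]$. These numbers sum to $p$. They are the inner products of the operators $\sqrt F\,\Gamma_j\sqrt\rho$, so $|t_{jl}|=|t_{lj}|\le(t_{jj}+t_{ll})/2$.

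Since $\rho_{\mathbf z}\le P(\mathbf x)\theta$, the operator $\Gamma_j\rho_{\mathbf z}\Gamma_l$ has operator norm at most $P(\mathbf x)2^{-(j+l)/2}$. Its rank is at most $r_j$. As $\sum_{\mathbf z}P(\mathbf x)=d^n$, for $l>j$ we get
$$|t_{jl}|\le d^nr_j2^{-(j+l)/2}\le2d^nw_j2^{-(l-j)/2}.$$
The terms with $|j-l|\ge N$ therefore contribute at most $14d^n2^{-N/2}\le p/2$. The remaining terms contribute at most $2N\sum_jt_{jj}$.

Hence some $j$ with $w_j>0$ has $t_{jj}\ge w_jp/(4N)$. Take $\Gamma=\Gamma_j$ and $\tilde\rho=\Gamma\rho\Gamma/w_j$. Its trace is at most one because $\sum_{\mathbf z}\rho_{\mathbf z}\le\theta$. The bound on its blocks follows from $2^{-j}/w_j\le2/r_j$. ∎

### 3.3 Single-position bound

**Lemma 3.4** (Single-position bound). *Assume Postulate 3.1(1). Let $\{N^y_b\}_b$, for $y\in\mathcal X$, be POVMs on a register $M$. Let $\alpha_{a|x}\ge0$ be operators on $MR$ such that $\sum_a\alpha_{a|x}$ is the same state $\alpha$ for every $x$. Suppose that*
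$$\big|\operatorname{Tr}[N^y_b\alpha_{a|x}]-\operatorname{Tr}[e_{x,a}e_{y,b}]/d\big|\le\delta$$
*for all $x,y\in\mathcal X$ and all $a,b$. Then some isometry $V:M\to SJ$ satisfies, for all $x,a$,*
$$\Big\|V\alpha_{a|x}V^\dagger-\tfrac1d\,e_{x,a}\otimes\operatorname{Tr}_S[V\alpha V^\dagger]\Big\|_1=O(\sqrt\delta).$$

That real measurements can be self-tested is known [CMV24]. We need a form with POVMs and a reference $R$, so we give a direct proof in Appendix A.

### 3.4 Overlap with an ideal state

The operator $\xi$ in the next lemma need not come from a physical strategy. In particular, its marginal on $M$ may depend on $\mathbf x$.

**Lemma 3.5** (Overlap). *Let $\xi$ be a positive cq operator on $\mathbf ZM$ and let $\tau$ be a state on $M$. Suppose that*
$$\operatorname{Tr}\xi\le1,\qquad\xi_{\mathbf z}\le2P(\mathbf x)\tau\ \text{ for all }\mathbf z,\qquad\operatorname{Tr}[F_{\mathsf{Acc}}\xi]\ge2^{-\varepsilon^4n}.$$
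*For small $\varepsilon$ and large $n$, some completely positive trace-nonincreasing map $\Lambda_0$ from $S^{\otimes n}$ to $M$ satisfies*
$$\operatorname{Fid}(\xi,\Lambda_0[\iota^{\otimes n}])\ge2^{-O(\varepsilon^{1/5})n}.$$

*Proof.* **Step 1: conditioning on a few positions.** Define the measure $\pi(\mathbf c)=Q(\mathbf y)\operatorname{Tr}[G^{\mathbf y}_{\mathbf b}\xi_{\mathbf z}]$. Its mass is at most one, and $\pi(\mathsf{Acc})\ge p_0:=2^{-\varepsilon^4n}$.

Let $T\subseteq[n]$ be a uniformly random set of size $t=\lceil\varepsilon^2n\rceil$. Call a value $\mathbf r$ of $\mathbf c_T$ *good* if $\Delta(\operatorname{freq}_{\mathbf r},P^*)\le2\varepsilon$. Let $\mathsf{Far}$ be the event $\Delta(\operatorname{freq}_{\mathbf c},P^*)>3\varepsilon$. With $\beta=2^{|\mathcal C|}e^{-2\varepsilon^4n}$, Fact 2.3 gives
$$\mathbb E_T\,\pi(\mathbf c_T\text{ good})\ge(1-\beta)p_0,\qquad\mathbb E_T\,\pi(\mathbf c_T\text{ good}\wedge\mathsf{Far})\le\beta.$$
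Put $w_0=p_0/(4|\mathcal C|^t)$. For large $n$ we have $\beta<\varepsilon p_0/4$, and so
$$\mathbb E_T\sum_{\mathbf r\text{ good}}\big(\varepsilon\pi(\mathbf r)-\pi(\mathbf r\wedge\mathsf{Far})-\varepsilon w_0\big)\ge\frac{\varepsilon p_0}2-\beta-\frac{\varepsilon p_0}4>0.$$
Fix $T$ and $\mathbf r$ whose summand is positive, and put $w=\pi(\mathbf r)$. Then $w>w_0$ and $\pi(\mathsf{Far}\mid\mathbf r)<\varepsilon$.

Label the positions outside $T$ by $1,\dots,n'$, where $n'=n-t\ge n/2$. Let $\pi_i$ be the law of the $i$-th record given $\mathbf r$, and let $\mathbb E_i$ denote the uniform average over these positions. Deleting $T$ changes a frequency distribution by at most $t/n$. Therefore
$$\log(1/w)=O(\varepsilon^2n),\qquad\Delta(\mathbb E_i\pi_i,P^*)\le4\varepsilon+t/n=O(\varepsilon).\tag{4}$$

**Step 2: single-position measurements for Bob.** Until Step 6, bold registers refer to the $n'$ remaining positions, and values on $T$ are fixed by $\mathbf r$. Let $\xi^{\mathbf r}$ be the corresponding block of $\xi$, an operator on $\mathbf ZM$. Define $L:M\to\hat M:=\mathbf Y\mathbf BM$ and $\omega$ by
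$$L=\sum_{\mathbf y,\mathbf b}\sqrt{Q(\mathbf y_T)Q(\mathbf y)}\;|\mathbf y,\mathbf b\rangle\otimes\sqrt{G^{\mathbf y_T\mathbf y}_{\mathbf b_T\mathbf b}},\qquad\omega_{\mathbf Z\hat M}=\frac{L\xi^{\mathbf r}L^\dagger}{w}.$$
We have $L^\dagger L\le\mathbb I$. The operator $\omega$ is a state, and measuring its registers $\mathbf Z\mathbf Y\mathbf B$ gives the law $\pi(\cdot\mid\mathbf r)$.

Purify $\xi^{\mathbf r}$ with a register $R_0$ and put $W=\mathbf ZR_0$. Applying $L/\sqrt w$ gives a purification of $\omega$ on $W\hat M$. Let $\zeta_{\mathbf Y\mathbf BW}$ result from measuring $\mathbf Y\mathbf B$ and discarding $M$, so that $\zeta_W=\omega_W$. Since $\sum_{\mathbf b}G^{\mathbf y_T\mathbf y}_{\mathbf b_T\mathbf b}\le\mathbb I$,
$$\zeta_{\mathbf YW}\le w^{-1}Q^{\otimes n'}\otimes\xi^{\mathbf r}_W.$$
Put $g_i=D(\zeta_{Y_iW}\|Q\otimes\zeta_W)$. Using $H(\mathbf Y|W)\le\sum_iH(Y_i|W)$, then (2) and $\operatorname{Tr}\xi^{\mathbf r}\le1$, we get
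$$\sum_ig_i\le D(\zeta_{\mathbf YW}\|Q^{\otimes n'}\otimes\zeta_W)\le D(\zeta_{\mathbf YW}\|Q^{\otimes n'}\otimes\xi^{\mathbf r}_W)\le\log(1/w).$$
Apply Lemma 2.4 to $\zeta_{Y_iB_iW}$, and then Fact 2.2(2) to the purification of $\omega$. This gives POVMs $\{N^{i,y}_b\}_b$ on $\hat M$ such that the law
$$q_i(z,y,b)=Q(y)\operatorname{Tr}\big[(|z\rangle\langle z|_{Z_i}\otimes N^{i,y}_b)\,\omega\big]$$
is within $\sqrt{g_i}$ of $\pi_i$. By (4) and concavity of the square root,
$$\Delta(\mathbb E_iq_i,P^*)=O(\varepsilon).\tag{5}$$

**Step 3: bounding the dependence between positions.** From here on, entropies are evaluated on $\omega_{\mathbf Z\hat M}$. Under $P^*$, the event $y=x$, $b\ne a$ has probability zero. By (5), the measurement $N^{i,X_i}$ therefore guesses $A_i$ with error $O(\varepsilon)$ on average over $i$. Fact 2.1(4) gives
$$\sum_iH(A_i|X_i\hat M)=O(n\varepsilon\log(1/\varepsilon)).\tag{6}$$

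Put $R_i=Z_{i+1}\cdots Z_{n'}$ and
$$s_i=D(\omega_{X_iR_i\hat M}\|P\otimes\omega_{R_i\hat M})=-H(X_i|R_i\hat M)-\mathbb E\log P(X_i).$$
The chain rule for $H(\mathbf Z|\hat M)$ gives
$$\sum_is_i=\big[-H(\mathbf Z|\hat M)-\mathbb E\log P(\mathbf X)\big]+\sum_iH(A_i|X_iR_i\hat M).$$
To bound the bracket, let $\hat P=\sum_{x,a}P(x)|x,a\rangle\langle x,a|$. The bracket equals $D(\omega\|\hat P^{\otimes n'}\otimes\omega_{\hat M})$. The hypothesis on the blocks of $\xi$ gives
$$\omega\le(2/w)\,\hat P^{\otimes n'}\otimes L\tau L^\dagger.$$
Since $\operatorname{Tr}[L\tau L^\dagger]\le1$, (2) bounds the bracket by $\log(2/w)$. Conditioning on $R_i$ does not increase entropy, so (4) and (6) yield
$$\mathbb E_is_i=O(\varepsilon\log(1/\varepsilon)).\tag{7}$$

**Step 4: extracting each position.** Write $\omega^i=\omega_{Z_iR_i\hat M}$ and $\omega^{n'+1}=\omega_{\hat M}$. Lemma 2.4 gives operators $\alpha^i_{a|x}$ on $R_i\hat M$ with $\sum_a\alpha^i_{a|x}=\omega^{i+1}$, such that
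$$\alpha^i=\sum_{x,a}P(x)|x,a\rangle\langle x,a|\otimes\alpha^i_{a|x}$$
is within $\sqrt{s_i}$ of $\omega^i$.

Embed the registers $R_i$ in a common register $R$. We apply Lemma 3.4 with Bob's register $\hat MI$, reference $RI'$, and
$$\alpha_{a|x}=\mathbb E_i\,|i,i\rangle\langle i,i|_{II'}\otimes\alpha^i_{a|x},\qquad N^y_b=\sum_i|i\rangle\langle i|_I\otimes N^{i,y}_b.$$
By (5) and (7), its hypothesis holds with $\delta=O(\sqrt{\varepsilon\log(1/\varepsilon)})$. Restricting the resulting isometry to $I=i$ gives isometries $V_i:\hat M\to SJ$.

Define the channels $\mathcal J_i[\cdot]=\operatorname{Tr}_S[V_i\cdot V_i^\dagger]$ and the errors
$$\eta_i=\Delta\big(V_i\omega^iV_i^\dagger,\ \iota_{Z_iS}\otimes\mathcal J_i[\omega^{i+1}]\big).$$
The register $I'$ is classical, so the distance in Lemma 3.4 is an average over $i$. Adding the error $\sqrt{s_i}$ gives
$$\mathbb E_i\eta_i=O\big((\varepsilon\log(1/\varepsilon))^{1/4}\big).\tag{8}$$

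**Step 5: the chain.** Let $\iota'=(1-\varepsilon)\iota+\varepsilon\,\iota_Z\otimes\mathbb I/d$. It is obtained from $\iota$ by depolarizing $S$ alone. We have $D(\iota\|\iota')=O(\varepsilon)$ and $0\le-\log\iota'\le O(\log(1/\varepsilon))\,\mathbb I$. Put
$$\mathrm{cost}_i=D\big(V_i\omega^iV_i^\dagger\,\big\|\,\iota'\otimes\mathcal J_i[\omega^{i+1}]\big).$$
The $R_iJ$ marginal of the first argument is exactly $\mathcal J_i[\omega^{i+1}]$. So $\mathrm{cost}_i$ equals $-H(Z_iS|R_iJ)$ plus the expectation of $-\log\iota'$, both evaluated on $V_i\omega^iV_i^\dagger$. On $\iota\otimes\mathcal J_i[\omega^{i+1}]$, the same expression equals $D(\iota\|\iota')$. Fact 2.1(3) therefore gives
$$\mathrm{cost}_i\le O(\varepsilon)+O(\eta_i\log(1/\varepsilon))+f(\eta_i).$$
By (8) and concavity of $f$, we have $\sum_i\mathrm{cost}_i=O(\varepsilon^{1/5}n)$.

Choose channels $\mathcal N_i$ with $\mathcal N_i[V_i\cdot V_i^\dagger]=\operatorname{id}$. Define states $\chi^i$ on $Z_iR_i\hat M$ recursively by
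$$\chi^{n'+1}=\omega_{\hat M},\qquad\chi^i=\mathcal N_i\big[\iota'_{Z_iS}\otimes\mathcal J_i[\chi^{i+1}]\big].$$
Each step consumes one fresh copy of $\iota$ and acts on no $Z$ register. Hence $\chi^1=\Lambda'[\iota^{\otimes n'}]$ for a channel $\Lambda'$ from $S^{\otimes n'}$ to $\hat M$. Data processing, (2), and data processing again give
$$
\begin{aligned}
D(\omega^i\|\chi^i)&\le D\big(V_i\omega^iV_i^\dagger\,\big\|\,\iota'\otimes\mathcal J_i[\chi^{i+1}]\big)\\
&=\mathrm{cost}_i+D\big(\mathcal J_i[\omega^{i+1}]\,\big\|\,\mathcal J_i[\chi^{i+1}]\big)\\
&\le\mathrm{cost}_i+D(\omega^{i+1}\|\chi^{i+1}).
\end{aligned}
$$
Summing gives $D(\omega\|\chi^1)=O(\varepsilon^{1/5}n)$. Thus $\operatorname{Fid}(\omega,\chi^1)\ge2^{-O(\varepsilon^{1/5})n}$.

**Step 6: undoing the conditioning.** Let $\Lambda_0$ discard the $S$ registers in $T$, apply $\Lambda'$, and then apply $L^\dagger(\cdot)L$. This map is trace-nonincreasing, and
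$$\Lambda_0[\iota^{\otimes n}]=\iota_Z^{\otimes t}\otimes L^\dagger\chi^1L.$$
Fidelity is additive over classical blocks. Keep only the block in which $\mathbf z_T$ agrees with $\mathbf r$. Under $\iota_Z^{\otimes t}$ it has weight $p_T=P(\mathbf x_T)d^{-t}=2^{-O(\varepsilon^2n)}$. By (1) and (4),
$$\operatorname{Fid}(\xi,\Lambda_0[\iota^{\otimes n}])\ge\sqrt{p_T}\operatorname{Fid}(\xi^{\mathbf r},L^\dagger\chi^1L)=\sqrt{p_Tw}\operatorname{Fid}(\omega,\chi^1)\ge2^{-O(\varepsilon^{1/5})n}.\qquad∎$$

### 3.5 Finishing the proof

*Proof of Theorem 3.2.* Fix an effect $\Pi$ on the output of $\mathcal T$. Let $F$ be the cq operator with $\operatorname{Tr}[F\xi]=\operatorname{Tr}[\Pi\mathcal T[\xi]]$ for all cq $\xi$. Then $0\le F\le F_{\mathsf{Acc}}$. We claim that some channel $\Lambda$ satisfies
$$\operatorname{Tr}[F\rho]-2^{K\varepsilon^{1/5}n}\operatorname{Tr}\big[F\Lambda[\iota^{\otimes n}]\big]\le2^{-\varepsilon^4n/4}.\tag{9}$$
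This is immediate unless $p=\operatorname{Tr}[F\rho]>2^{-\varepsilon^4n/4}$. In that case, take $\Gamma$ and $\tilde\rho$ from Lemma 3.3, where now $N=O(n)$. Put
$$F'=\Gamma F\Gamma,\qquad\xi=F'\tilde\rho F'.$$
Since $0\le F'_{\mathbf z}\le\Gamma$, we have $\operatorname{Tr}\xi\le1$ and $\xi_{\mathbf z}\le2P(\mathbf x)\Gamma/\operatorname{Tr}\Gamma$. By Jensen's inequality, for large $n$,
$$\operatorname{Tr}[F_{\mathsf{Acc}}\xi]\ge\operatorname{Tr}[F\xi]=\operatorname{Tr}[F'^3\tilde\rho]\ge\Big(\frac p{4N}\Big)^3\ge2^{-\varepsilon^4n}.$$
So Lemma 3.5 applies. With $\chi=\Lambda_0[\iota^{\otimes n}]$, (1) and the Cauchy–Schwarz inequality give
$$2^{-O(\varepsilon^{1/5})n}\le\operatorname{Fid}(\xi,\chi)^2=\|\sqrt{\tilde\rho}\,F'\sqrt\chi\|_1^2\le\operatorname{Tr}[F'^2\chi]\le\operatorname{Tr}[F\,\Gamma\chi\Gamma].$$
Add a completely positive map to $\Gamma\Lambda_0[\cdot]\Gamma$ to make it a channel $\Lambda$. For a suitable constant $K$, the subtracted term in (9) is then at least one. This proves (9).

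The left side of (9) is affine in $\Pi$ and in $\Lambda$, and both range over compact convex sets. By the minimax theorem, a single $\Lambda$ satisfies (9) for all $\Pi$. Maximizing over $\Pi$ gives (3). ∎

## 4 Device-independent replacement of trusted preparation

### 4.1 Requirements on the device-dependent protocol

A *source* is a finite family of pure density matrices $\psi_s$ with probabilities $P_{\rm src}(s)>0$.

> **Protocol 1: DD protocol.**
> 1. Alice samples $m$ independent labels $s_i\sim P_{\rm src}$ and sends the states $\psi_{s_i}$ to Bob.
> 2. A specified continuation is run on Alice's labels, Bob's memory and fresh randomness. It defines the event $\mathsf{Bad}$.

**Postulate Set 4.1** (DD security and conjugation).

1. Every allowed attack has $\Pr[\mathsf{Bad}]\le p_{\rm DD}(m)$. An attack may begin with an arbitrary channel on the $m$ received states.
2. Some channel $\mathcal K$ satisfies $\mathcal K[\psi_s]=\overline{\psi_s}$ for all $s$.

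**Lemma 4.2.** *Suppose a protocol satisfies Postulate Sets 4.1 and 4.3 of [AKT26], with $\limsup_{\mu\to0}q_{\rm dep}(\mu)\le q$. Then it satisfies our Postulate Set 4.1 with $p_{\rm DD}(m)=q^m$.*

*Proof.* Their first postulate bounds $\Pr[\mathsf{Bad}]$ by $q_{\rm dep}(\mu)^m$ for a noisy source that dominates $1-\mu$ times the noiseless one. The noiseless probability is thus at most $(q_{\rm dep}(\mu)/(1-\mu))^m$. Let $\mu\to0$.

Their second postulate gives an optimal strategy $(\phi,T^x_a,N^y_b)$ for a game, in which Alice's measurements steer Bob's system to the source states. It also says that every optimal strategy reduces to this one under local isometries. The conjugate strategy is optimal, so
$$(V^{\rm A}\otimes V^{\rm B})\,\overline{T^x_a}\,|\overline\phi\rangle=T^x_a|\phi\rangle\otimes|\mathrm{junk}\rangle.$$
Tracing out all but Bob's extracted system shows that $V^{\rm B}$, followed by discarding his junk, maps $\overline{\psi_s}$ to $\psi_s$. The conjugate of this channel is $\mathcal K$. ∎

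We now realize the source by real bases. The construction gives a list $\mathcal X_0$ with a distribution $P_0$, a set $\mathcal U$ of pairs $z=(x,a)$ each carrying a label $s(z)$, a channel $\Theta$ and a yield $\kappa$.

*Basis sources.* Suppose the dimension $d$ is a power of two and $s=(x,a)$, where $x$ selects a real orthonormal basis and $a$ is a uniform element of it. Let $\mathcal X_0$ list these bases, with $P_0$ the law of $x$. Let $\mathcal U$ contain all pairs, with $s(z)=z$. Put $\Theta=\operatorname{id}$ and $\kappa=1$.

*General sources.* Pad the dimension to a power of two $d_0$ and put $d=2d_0$. Following the real encoding of [MMG09], let $|\pm i\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$ and
$$\Theta[\alpha]=\tfrac12\,\alpha\otimes|{+i}\rangle\langle{+i}|+\tfrac12\,\mathcal K[\alpha]\otimes|{-i}\rangle\langle{-i}|.$$
Then $2\Theta[\psi_s]$ is a real projector of rank two. For each $s$, let $\mathcal X_0$ contain a real basis whose first two vectors span its range, and take $P_0=P_{\rm src}$. Let $\mathcal U$ contain the pairs $(s,1)$ and $(s,2)$, both labelled $s$. Put $\kappa=1/d_0$. An honest Bob recovers $\psi_s$ by measuring the last qubit and applying $\overline{\mathcal K}$ on outcome $-i$.

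In both cases,
$$\sum_{z\in\mathcal U:\ s(z)=s}\frac{P_0(x)}d\,e_{x,a}=\kappa P_{\rm src}(s)\,\Theta[\psi_s].\tag{10}$$

### 4.2 The parallel DI protocol

Let $\mathcal X$ be the disjoint union of $\mathcal X_0$ and a list of the auxiliary bases in Postulate 3.1(1). Under $P$, an input is drawn from $P_0$ with probability $1-\gamma$ and is otherwise a uniform auxiliary basis. Under $Q$, a question is $\bot$ with probability $1-\gamma$ and is otherwise uniform in $\mathcal X$.

Call position $i$ *usable* if $y_i=\bot$ and $z_i\in\mathcal U$. Under $P^*$ this has probability $u=(1-\gamma)^2\kappa$.

**Postulate Set 4.3** (Shielding). Alice's device and Bob share an arbitrary initial state, independent of Alice's random choices. The device receives $\mathbf x$ and nothing else, and applies an arbitrary instrument. Besides returning $\mathbf a$ to Alice, it may send Bob a register of dimension at most $2^{\lambda n}$. Its remaining memory is never accessed again.

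Perfect shielding is the case $\lambda=0$. The idea of tolerating leakage in parallel protocols comes from [JK21].

> **Protocol 2: Parallel DI replacement of trusted preparation.** The parameters are $n,\gamma,\varepsilon$ and $m=\lfloor(u-\varepsilon)n\rfloor$.
> 1. Alice samples $\mathbf x\sim P^{\otimes n}$, gives it to her device, and records the output $\mathbf a$.
> 2. Alice independently samples $\mathbf y\sim Q^{\otimes n}$ and sends it to Bob.
> 3. Bob returns $\mathbf b$.
> 4. Alice aborts if $\Delta(\operatorname{freq}_{\mathbf c},P^*)>\varepsilon$. Otherwise she sends Bob the set $E$ of the first $m$ usable positions.
> 5. They run the continuation of Protocol 1 with the labels $s(z_i)$, $i\in E$.

**Honest behaviour and completeness.** Noiseless honest devices share $n$ maximally entangled pairs and measure in the requested bases. Bob leaves positions with $y_i=\bot$ untouched and can recover $\psi_{s(z_i)}$ for each $i\in E$. Honest devices have *noise* $\delta_{\rm hon}$ if their records are independent and each has law within $\delta_{\rm hon}$ of $P^*$.

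**Theorem 4.4** (Completeness). *Honest devices with noise $\delta_{\rm hon}<\varepsilon$ cause an abort with probability at most $2^{|\mathcal C|}e^{-2n(\varepsilon-\delta_{\rm hon})^2}$. The set $E$ exists on every accepting run.*

*Proof.* The first claim is Fact 2.3 with the triangle inequality. On acceptance, the fraction of usable positions is at least $u-\varepsilon$. ∎

**Soundness.**

**Theorem 4.5** (Parallel DD-to-DI conversion). *Assume Postulate Sets 4.1 and 4.3. For every $k>0$ and $\gamma\in(0,1)$, every sufficiently small constant $\varepsilon>0$ and all large $n$, every attack on Protocol 2 satisfies*
$$\Pr[\mathsf{Acc}\wedge\mathsf{Bad}]\le4^{\lambda n}\Big(2^{km}p_{\rm DD}(m)+2^{-\varepsilon^4n/4}\Big).$$
*If $p_{\rm DD}(m)\le q^m$ and $k<-\log q$, this is exponentially small for all $\lambda$ below a positive constant.*

### 4.3 Finishing the soundness proof

Fix an attack, and let $\Pi$ be the effect on the output of $\mathcal T$ that describes $\mathsf{Bad}$ in the continuation.

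**Lemma 4.6** (Reduction to the DD protocol). *Every channel $\Lambda$ satisfies $\operatorname{Tr}\big[\Pi\,\mathcal T[\Lambda[\iota^{\otimes n}]]\big]\le p_{\rm DD}(m)$.*

*Proof.* Drop the frequency check, and run the continuation whenever there are at least $m$ usable positions. This can only increase the probability.

Condition on $\mathbf y$ and on the set of positions with $z_i\in\mathcal U$. This fixes $E$, and the $n$ copies of $\iota$ remain independent. By (10), each position in $E$ now holds a label $s\sim P_{\rm src}$ together with the state $\Theta[\psi_s]$. Every other position holds a known state whose label is not used.

A DD adversary can reproduce this experiment. He applies $\Theta$ to his $m$ states, prepares the other positions himself, and applies $\Lambda$. He then runs Bob's instrument on $\mathbf y$ and continues the fixed attack. Postulate 4.1(1) bounds his success probability. Average over the conditioning. ∎

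*Proof of Theorem 4.5.* The device receives nothing after $\mathbf x$, so we may assume its leaked register $M_2$ reaches Bob before $\mathbf y$ does. Let $M_1$ be his initial memory, including any side information, and put $M=M_1M_2$.

For each $\mathbf x$, the state $\sum_{\mathbf a}\rho_{\mathbf a|\mathbf x}$ has the same marginal $\theta_1$ on $M_1$. Every positive operator satisfies $\alpha_{M_1M_2}\le|M_2|\,\alpha_{M_1}\otimes\mathbb I$. Hence
$$\sum_{\mathbf a}\rho_{\mathbf a|\mathbf x}\le4^{\lambda n}\,\theta_1\otimes\mathbb I/|M_2|.$$
So the operators $4^{-\lambda n}\rho_{\mathbf a|\mathbf x}$ satisfy Postulate Set 3.1. Theorem 3.2 and Lemma 4.6 give
$$4^{-\lambda n}\Pr[\mathsf{Acc}\wedge\mathsf{Bad}]\le2^{K\varepsilon^{1/5}n}p_{\rm DD}(m)+2^{-\varepsilon^4n/4}.$$
Take any $\varepsilon\le\min\{\varepsilon_0,u/2\}$ with $K\varepsilon^{1/5}\le ku/4$. For large $n$ we have $m\ge un/4$, so $K\varepsilon^{1/5}n\le km$. ∎

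**Remark 4.7.** Suppose instead that inputs and questions are delivered one position at a time, as in [AKT26]. This only restricts the instruments available to the device and to Bob. Theorem 4.5 therefore also holds for sequential devices with arbitrary quantum memory, for every $\gamma$.

## 5 Concrete applications

In the search experiment for uncloneable encryption, Alice encrypts a uniform $m$-bit message. Bob splits everything he holds between two non-communicating decoders, who then both receive the same key. The event $\mathsf{Bad}$ is that both output the message.

**Fact 5.1** ([BL20], in the form stated in [AKT26, Section 6.1]). Suppose Alice sends the Wiesner states $\bigotimes_iH^{x_i}|a_i\rangle$, with $\mathbf x,\mathbf a$ uniform, together with the message XORed with $\mathbf a$. Let the key be $\mathbf x$. Then $\Pr[\mathsf{Bad}]\le q^m$, where $q=\frac12+\frac1{2\sqrt2}$.

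Wiesner states form a basis source, so $\kappa=1$. In the DI scheme, Alice runs Protocol 2, uses $\mathbf x_E$ as the key, and publishes the message XORed with $\mathbf a_E$. She also publishes an $\ell_{\rm syn}$-bit syndrome of $\mathbf a_E$, with which an honest Bob corrects noise.

The key can be fixed in advance. For basis sources the usable positions depend only on Alice's own coins. She can sample these positions first and place a uniform key in the first $m$ of them, without changing any distribution.

**Theorem 5.2** (Parallel single-key uncloneable encryption). *With the parameters of Theorem 4.5, every attack satisfies*
$$\Pr[\mathsf{Acc}\wedge\mathsf{Bad}]\le4^{\lambda n}\Big(2^{\ell_{\rm syn}}(2^kq)^m+2^{-\varepsilon^4n/4}\Big),\qquad m=\lfloor((1-\gamma)^2-\varepsilon)n\rfloor.$$

*Proof.* An adversary who is not given the syndrome can guess it with probability $2^{-\ell_{\rm syn}}$. Fact 5.1 therefore gives $p_{\rm DD}(m)\le2^{\ell_{\rm syn}}q^m$. Apply Theorem 4.5. ∎

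The bound is exponentially small when $\ell_{\rm syn}/m+k$ is at most a constant below $-\log q$ and $\lambda$ is a small enough constant. This leaves room for a constant honest bit-error rate.

Sections 6.1.2 and 6.2 of [AKT26] derive one-bit decision security (using [CLX26]) and copy protection of point functions from search security. Those reductions treat the preparation phase as a black box, so they give parallel versions of both primitives.

## References

- [AKT26] A. Arqand, S. Kundu, E. Y.-Z. Tan. Flexible rigidity: Compiling generic trusted-preparation protocols into sequential device-independent protocols. arXiv:2610.00444.
- [AY18] R. Arnon-Friedman, H. Yuen. Noise-tolerant testing of high entanglement of formation. arXiv:1712.09368.
- [BCJZ26] R. Batra, Z. Chen, R. Jain, Y. Zhang. Robust and leakage-resilient device-independent oblivious transfer in MiniQCrypt. arXiv:2610.01421.
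- [BL20] A. Broadbent, S. Lord. Uncloneable quantum encryption via oracles. TQC 2020.
- [CLX26] A. Coladangelo, Q. Liu, Z. Xie. Unclonable encryption from BB84 states: a simultaneous Goldreich–Levin reduction. arXiv:2608.17629.
- [CMV24] R. Chen, L. Mančinska, J. Volčič. All real projective measurements can be self-tested. arXiv:2302.00974.
- [Col17] A. Coladangelo. Parallel self-testing of (tilted) EPR pairs via copies of (tilted) CHSH and the magic square game. Quantum Inf. Comput., 2017.
- [CS14] A. Chailloux, G. Scarpa. Parallel repetition of entangled games with exponential decay via the superposed information cost. ICALP 2014.
- [GH17] W. T. Gowers, O. Hatami. Inverse and stability theorems for approximate representations of finite groups. Sb. Math., 2017.
- [GMP22] A. Gheorghiu, T. Metger, A. Poremba. Quantum cryptography with classical communication: parallel remote state preparation for copy-protection, verification, and more. arXiv:2201.13445.
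- [HJW93] L. Hughston, R. Jozsa, W. Wootters. A complete classification of quantum ensembles having a given density matrix. Phys. Lett. A, 1993.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc., 1963.
- [JK21] R. Jain, S. Kundu. A direct product theorem for quantum communication complexity with applications to device-independent QKD. FOCS 2021.
- [JMS20] R. Jain, C. Miller, Y. Shi. Parallel device-independent quantum key distribution. IEEE Trans. Inf. Theory, 2020.
- [JPY14] R. Jain, A. Pereszlényi, P. Yao. A parallel repetition theorem for entangled two-player one-round games under product distributions. CCC 2014.
- [KT23] S. Kundu, E. Y.-Z. Tan. Composably secure device-independent encryption with certified deletion. Quantum, 2023.
- [KT25] S. Kundu, E. Y.-Z. Tan. Device-independent uncloneable encryption. arXiv:2210.01058.
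- [MD23] A. Marwah, F. Dupuis. Smooth min-entropy lower bounds for approximation chains. arXiv:2308.11736.
- [MD24] A. Marwah, F. Dupuis. Universal chain rules from entropic triangle inequalities. arXiv:2412.06723.
- [MD25] A. Marwah, F. Dupuis. Security proof for parallel DIQKD. arXiv:2507.03991.
- [MMG09] M. McKague, M. Mosca, N. Gisin. Simulating quantum systems using real Hilbert spaces. Phys. Rev. Lett., 2009.
- [MY04] D. Mayers, A. Yao. Self testing quantum apparatus. Quantum Inf. Comput., 2004.
- [NV17] A. Natarajan, T. Vidick. Robust self-testing of many-qubit states. arXiv:1610.03574.
- [Rao11] A. Rao. Parallel repetition in projection games and a concentration bound. SIAM J. Comput., 2011.
- [Tom16] M. Tomamichel. *Quantum Information Processing with Finite Resources.* Springer, 2016.
- [Vid22] T. Vidick. Almost synchronous quantum correlations. arXiv:2103.02468.
- [Win16] A. Winter. Tight uniform continuity bounds for quantum entropies. Commun. Math. Phys., 2016.

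## A Proof of the single-position bound

We prove Lemma 3.4 by combining the Mayers–Yao test [MY04] with the isometry used for Pauli tests and approximate representations [NV17, GH17]. We may assume $\delta\le1$.

Purify $\alpha$ to $|\psi\rangle$ using a register $M^{\rm A}$. By Fact 2.2(2) and Naimark dilation, there are projective measurements $\{A^x_a\}_a$ on $M^{\rm A}$ with $\alpha_{a|x}=\operatorname{Tr}_{M^{\rm A}}[A^x_a\psi A^x_a]$. Dilate Bob's POVMs to projective measurements $\{B^y_b\}_b$, using one fixed ancilla that we absorb into $V$.

For operators $C,C'$, write $C\approx C'$ if $\|(C-C')|\psi\rangle\|=O(\sqrt\delta)$. We use only a fixed finite family of polynomials in the projectors, so all their norms are $O(1)$.

**Consistency.** The hypothesis with $y=x$ gives
$$\|(A^x_a-B^x_a)|\psi\rangle\|^2=\langle A^x_a(\mathbb I-B^x_a)\rangle+\langle(\mathbb I-A^x_a)B^x_a\rangle\le2d\delta.$$
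Consequently, a relation $C\approx C'$ between Bob's operators survives multiplication by his projectors on either side. Left multiplication is immediate. For right multiplication, replace $B^x_a$ by $A^x_a$ and commute it to the left.

**Linear relations.** Suppose $\sum c_{x,a}e_{x,a}=0$ with fixed real coefficients. Let $A_c$ and $B_c$ be the same combinations of Alice's and Bob's projectors. The hypothesis gives $\langle A_cB_c\rangle=O(\delta)$, and consistency gives $A_c\approx B_c$. So
$$\|B_c|\psi\rangle\|^2\le O(\delta)+O(\sqrt\delta)\,\|B_c|\psi\rangle\|,$$
and hence $B_c\approx0$.

**Pauli relations.** For a real matrix $O$ diagonal in basis $x$, put $B_x(O)=\sum_a\operatorname{Tr}[Oe_{x,a}]B^x_a$. The map $B_x$ is unital and multiplicative.

For each symmetric $\sigma_g$, fix a basis $x$ in which it is diagonal and put $B(\sigma_g)=B_x(\sigma_g)$. This is a Hermitian unitary. Extend $B$ linearly to all real symmetric matrices. The linear relations give $B_x(O)\approx B(O)$ whenever $O$ is diagonal in basis $x$. In particular, $B^x_a\approx B(e_{x,a})$.

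By Postulate 3.1(1), commuting symmetric Pauli matrices share a basis in $\mathcal X$, so
$$B(\sigma_g)B(\sigma_h)\approx B(\sigma_g\sigma_h)\approx B(\sigma_h)B(\sigma_g).$$
The same postulate gives $B((\mathsf X_j+\mathsf Z_j)/\sqrt2)^2\approx\mathbb I$. Expanding the square yields $B(\mathsf X_j)B(\mathsf Z_j)\approx-B(\mathsf Z_j)B(\mathsf X_j)$.

For $g=(u,v)$, define the unitary $U_g=\prod_jB(\mathsf X_j)^{u_j}\prod_jB(\mathsf Z_j)^{v_j}$. Define signs by $\sigma_g\sigma_h=\epsilon_{g,h}\sigma_{g+h}$. Reordering factors with the relations above gives
$$U_gU_h\approx\epsilon_{g,h}U_{g+h}.$$
If $\sigma_g$ is symmetric, then $\mathsf X^u$ and $\mathsf Z^v$ commute, and so $U_g\approx B(\sigma_g)$.

**The isometry.** Let $|\Phi\rangle_{SS'}$ be the standard maximally entangled state, let $J=S'M$, and put
$$V=\frac1d\sum_g(\sigma_g^{\mathsf T}\otimes\mathbb I)|\Phi\rangle\otimes U_g.$$
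This is an isometry, because the $d^2$ vectors $(\sigma_g^{\mathsf T}\otimes\mathbb I)|\Phi\rangle$ are orthonormal. Since $\epsilon_{g,h}\sigma_g^{\mathsf T}=\sigma_h\sigma_{g+h}^{\mathsf T}$, reindexing the sum gives
$$VU_h\approx\sigma_hV,\tag{A1}$$
where $\sigma_h$ acts on $S$.

Expanding $e_{x,a}$ in symmetric Pauli matrices now gives $VA^x_a\approx VB^x_a\approx e_{x,a}V$. After tracing out $M^{\rm A}$,
$$\big\|V\alpha_{a|x}V^\dagger-e_{x,a}V\alpha V^\dagger e_{x,a}\big\|_1=O(\sqrt\delta).\tag{A2}$$

By consistency, $U_h\approx\tilde U_h$, where $\tilde U_h$ is the reversed product of Alice's corresponding observables. This is a unitary on $M^{\rm A}$, so it leaves $\alpha$ unchanged. By (A1), conjugation by $\sigma_h$ therefore changes $V\alpha V^\dagger$ by $O(\sqrt\delta)$ in trace norm. Averaging over $h$ gives
$$\Big\|V\alpha V^\dagger-\frac{\mathbb I_S}d\otimes\operatorname{Tr}_S[V\alpha V^\dagger]\Big\|_1=O(\sqrt\delta).$$
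Substituting this into (A2) proves Lemma 3.4. ∎
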